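# Quasi-linear functionals and the Jordan decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a bounded quasi-linear functional on the annulus which is not a difference of two positive ones, nor a norm limit of such differences. Thus signed topological measures need not have a Jordan decomposition. We also determine the compact polyhedra on which the decomposition always exists. For a compact connected triangulated manifold of dimension at least two, the condition is that the first Betti number vanishes.

## 1 Introduction

This paper decides whether the Jordan decomposition theorem holds for quasi-linear functionals. Let $X$ be a compact Hausdorff space. A map $\rho : C(X)\to\mathbb R$ is *quasi-linear* if it is linear on each closed unital subalgebra generated by one function. It is *positive* if $\rho(f)\ge 0$ for $f\ge0$, and *bounded* if $|\rho(f)|\le C\|f\|$ for some constant $C$. Aarnes [1] discovered that positive quasi-linear functionals need not be linear. He proved a Riesz representation theorem for them, in which measures are replaced by *topological measures*. These are defined only on open and on closed sets, and are additive on disjoint unions, but need not be subadditive. Grubb [5] extended the theorem to bounded quasi-linear functionals and *signed* topological measures.

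In the linear theory the signed case reduces to the positive one, because every bounded functional is a difference of two positive functionals. The corresponding question arises with Grubb's theorem:

*Is every bounded quasi-linear functional a difference of two positive quasi-linear functionals?*

The answer is known to be yes when $\dim X\le1$ [6], and when $X$ is connected and locally connected with $H^1(X;\mathbb Z)=0$; see [3, 8]. To our knowledge the general question has remained open, even for the torus.

We show that the answer is no. On the annulus there are a quasi-linear functional $\rho$ of norm at most $2$ and continuous functions $0\le g_a\le1$ such that
$$\rho(g_a)=1\quad(a=1,2,\dots),\qquad\text{while}\qquad \sum_a\nu(g_a)\le 4\,\nu(1)$$
for every positive quasi-linear $\nu$. The example transfers to any compact Hausdorff space containing an annulus that is essential in cohomology. For polyhedra we prove that such an annulus is the only obstruction.

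### 1.1 Winding and variation

Consider a segment joining the two boundary circles of the annulus, and push it around the annulus through a sequence of arcs. A topological measure assigns a mass to the band swept out at each step, and these masses can be added even when the bands overlap. We push a small part of the segment twice around the annulus, then the next part, and so on. The sum does not change when the steps are rearranged into a fixed number of sweeps without overlap. For a positive topological measure, this bounds the sum of the absolute values of the masses. For a signed one it does not, and a parity count produces a bounded functional for which infinitely many of the bands have mass $1$.

### 1.2 Overview

Section 2 collects the facts that we use, and Section 3 states the results. Sections 4.1–4.4 contain the counterexample. Sections 4.5–4.7 complete the classification of polyhedra.

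### 1.3 Notation

Functions are real valued and $\|f\|$ is the supremum norm. We write $\mathbb T=\mathbb R/\mathbb Z$ and $Y=\mathbb T\times[0,1]$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. A *polyhedron* is the realization of a finite simplicial complex, and PL means piecewise linear.

## 2 Preliminaries

### 2.1 Quasi-linear functionals

Quasi-linearity of $\rho$ means that $g\mapsto\rho(g\circ f)$ is linear on $C(\mathbb R)$ for each $f\in C(X)$. The bounded quasi-linear functionals form a normed space $\mathrm{QL}(X)$, with $\|\rho\|=\sup\{|\rho(f)| : \|f\|\le1\}$. It contains the positive ones. If $\pi:X\to X'$ is continuous, then $g\mapsto\rho(g\circ\pi)$ belongs to $\mathrm{QL}(X')$, has norm at most $\|\rho\|$, and is positive when $\rho$ is.

For $\rho\in\mathrm{QL}(X)$ and $f\in C(X)$, the classical Riesz theorem gives a signed measure $\lambda_f$ on $f(X)$, of total variation at most $\|\rho\|$, with $\rho(g\circ f)=\int g\,d\lambda_f$.

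### 2.2 Topological measures

We use two results from the literature.

**Theorem 1** (Aarnes [1], Grubb [5]). *For each $\rho\in\mathrm{QL}(X)$ there is a real function $\mu$ on the open and the closed subsets of $X$ such that:*

1. *$\mu(A\cup B)=\mu(A)+\mu(B)$ whenever $A\cap B=\emptyset$ and each of $A$, $B$, $A\cup B$ is open or closed;*
2. *$\lambda_f(A)=\mu(f^{-1}A)$ for all $f\in C(X)$ and all open or closed $A\subseteq\mathbb R$;*
3. *for $U$ open and $\varepsilon>0$ there is a compact $K\subseteq U$ with $|\mu(V)|<\varepsilon$ for all open $V\subseteq U\setminus K$.*

*If $\rho$ is positive, then $\mu$ is non-negative and monotone.*

We call $\mu$ the topological measure of $\rho$. Note that $\mu(X)=\rho(1)$. If $X$ is metrizable, every open set $U$ has the form $\{f>0\}$, and so $|\mu(U)|\le\|\rho\|$.

**Theorem 2** (Grubb [6]). *If $X$ has covering dimension at most one, every element of $\mathrm{QL}(X)$ is linear.*

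We need Theorem 2 only for finite graphs, and only in Section 4.6.

### 2.3 Functionals defined by level sets

Let $f$ be a PL function on a polyhedron $X$, and fix a triangulation on whose simplices it is affine. A number $t$ is *regular* if it is not the value of $f$ at a vertex. For regular $t$, each of the finitely many components $c$ of $f^{-1}(t)$ has a neighbourhood $c\times(t-\varepsilon,t+\varepsilon)$ on which $f$ is the second projection. Thus $f$ co-orients $c$.

Suppose we give each such component a weight which depends only on the set $c$ and its co-orientation, and which changes sign with the co-orientation. Let $a_f(t)$ be the sum of the weights at level $t$, and assume that $a_f$ is bounded and measurable. If $g:\mathbb R\to\mathbb R$ is PL, then for all but finitely many $s$,
$$a_{g\circ f}(s)=\sum_{g(t)=s}\operatorname{sgn}g'(t)\,a_f(t).$$
A change of variables gives
$$\int a_{g\circ f}(s)\,ds=\int g'(t)\,a_f(t)\,dt. \tag{1}$$
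In particular the left side is linear in $g$.

**Lemma 1.** *Let $\rho$ be a Lipschitz functional on the PL functions on $X$. Suppose that $g\mapsto\rho(g\circ f)$ is linear on PL functions $g$, for each PL function $f$. Then $\rho$ extends to an element of $\mathrm{QL}(X)$ with the same Lipschitz constant.*

*Proof.* PL functions are dense in $C(X)$, so $\rho$ has a Lipschitz extension. It is bounded since $\rho(0)=0$. Linearity in $g$ passes to the limit, first in $f$ and then in $g$. ∎

## 3 Statement of the results

### 3.1 Essential annuli

**Definition 1.** An *essential annulus* in $X$ is an embedding $j:Y\to X$ for which there is a continuous $\theta:X\to\mathbb T$ such that $\theta\circ j$ is not null-homotopic.

**Definition 2.** An element of $\mathrm{QL}(X)$ is *decomposable* if it is a difference of two positive quasi-linear functionals. The space $X$ has the *Jordan property* if every element of $\mathrm{QL}(X)$ is decomposable.

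### 3.2 The theorems

**Theorem 3.** *Let $X$ be a compact Hausdorff space with an essential annulus. There are $\sigma\in\mathrm{QL}(X)$ with $\|\sigma\|\le2$, continuous functions $0\le f_a\le1$ for $a\ge1$, and a constant $C$, such that $\sigma(f_a)=1$ for all $a$, and*
$$\sum_a\nu(f_a)\le C\,\nu(1)$$
*for every positive quasi-linear $\nu$. Consequently $\sigma$ has distance at least $1$ from every decomposable functional.*

**Theorem 4.** *For a polyhedron $X$ the following are equivalent:*

1. *$X$ has the Jordan property;*
2. *the decomposable functionals are norm dense in $\mathrm{QL}(X)$;*
3. *$X$ contains no essential annulus.*

**Corollary 1.** *A compact connected triangulated manifold $X$ of dimension at least two, with or without boundary, has the Jordan property if and only if $H^1(X;\mathbb Z)=0$.*

Thus the sphere and the projective plane are the only closed connected surfaces with the Jordan property.

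## 4 Proof of the results

### 4.1 Counting even cuts

Put $y_i=1/(i+1)$ and $p_i=(0,y_i)\in Y$ for $i\ge1$. Fix $N\ge2$. In this subsection all triangulations of $Y$ have $p_1,\dots,p_N$ among their vertices.

A *cut* is a polygonal arc in $Y$ which joins the two boundary circles, meets them only at its ends, and avoids $p_1,\dots,p_N$. A lift $c$ of a cut divides the strip $\mathbb R\times[0,1]$ into a left and a right part. Its *type* $m(c)\in\mathbb Z^N$ is defined by
$$m_i(c)=\max\{n\in\mathbb Z : (n,y_i)\text{ lies to the left of }c\}.$$
Disjoint lifted cuts are linearly ordered from left to right, and $c<c'$ implies $m(c)\le m(c')$ coordinatewise. Moreover $m(c+1)=m(c)+\mathbf 1$, where $c+1$ is the unit translate of $c$ and $\mathbf 1=(1,\dots,1)$.

**Definition 3.** A cut is *even* if the coordinates of its type all have the same parity. This does not depend on the lift.

**Lemma 2.** *Two disjoint even cuts have lifts of the same type.*

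*Proof.* Choose lifts with $c<c'<c+1$. Then $m(c')-m(c)\in\{0,1\}^N$. The coordinates of this vector have the same parity, so it equals $0$ or $\mathbf 1$. ∎

Let $f$ be a PL function on $Y$. A regular level set of $f$ is a disjoint union of circles and of arcs ending on the boundary. Give each even cut among these arcs the weight $\operatorname{sgn}\partial_xf$, evaluated at its lower end. Give all other components weight zero. As in Section 2.3, let $a_f(t)$ be the total weight at level $t$. This function is constant between consecutive vertex values and vanishes outside the range of $f$. Define
$$\rho_N(f)=\int a_f(t)\,dt .$$

**Lemma 3.** *$|\rho_N(f)|\le2\|f\|$.*

*Proof.* We may assume that some regular level contains an even cut. Let $c_0$ be a lift of it, of type $m$. Distinct level components are disjoint. So by Lemma 2 every even cut in a regular level has exactly one lift of type $m$, and this lift lies between $c_0-1$ and $c_0+1$.

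Let $S\subseteq\mathbb R$ be the set of lower ends of these lifts. It is a bounded finite union of intervals. With $h(x)=f(x,0)$ we have, for regular $t$,
$$a_f(t)=\sum_{x\in S,\ h(x)=t}\operatorname{sgn}h'(x),\qquad\text{and hence}\qquad \rho_N(f)=\int_Sh'(x)\,dx .$$

Take $x_1<x_2$ in $S$, with corresponding lifted cuts $c_1<c_2$. Let $t$ be regular and different from $h(x_1)$ and $h(x_2)$. Each solution of $h(x)=t$ in $(x_1,x_2)$ is an end of a lifted level arc lying between $c_1$ and $c_2$. There are two cases.

- The arc reaches the upper boundary. It is then a lifted cut, of type $m$ by monotonicity, so $x\in S$.
- The arc has both ends in $(x_1,x_2)\times\{0\}$. Since $f-t$ has constant sign along its inner side, $h'$ has opposite signs at the two ends.

Thus the solutions outside $S$ cancel in pairs. Integrating over $t$ gives
$$\int_{S\cap(x_1,x_2)}h'=\int_{x_1}^{x_2}h'=h(x_2)-h(x_1).$$
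Now let $x_1$ tend to $\inf S$ and $x_2$ to $\sup S$. ∎

**Lemma 4.** *$\rho_N$ extends to a $2$-Lipschitz element of $\mathrm{QL}(Y)$.*

*Proof.* By (1) and Lemma 3 we have $|\int g'a_f|\le2\|g\|$ for all bounded PL functions $g$. Hence the absolute values of the jumps of the step function $a_f$ sum to at most $2$.

Fix a triangulation with vertex set $V$, and identify the functions affine on its simplices with $\mathbb R^V$. The number $a_f(t)$ depends only on the set $\{v\in V:f(v)>t\}$. Indeed, two pairs $(f,t)$ with the same set are joined by a segment of such pairs, along which the level sets move by an isotopy avoiding $V$. So there is a set function $\alpha$, with $\alpha(\emptyset)=\alpha(V)=0$, such that
$$\rho_N(f)=\int\alpha(\{v:f(v)>t\})\,dt .$$
This expression, the Lovász extension [9] of $\alpha$, is continuous on $\mathbb R^V$. It is linear on each cone on which the order of the vertex values is fixed. Its coefficients there are, up to sign, the jumps of $a_f$ for an $f$ in the interior of the cone. So it is $2$-Lipschitz on each of these finitely many closed convex cones, and hence on $\mathbb R^V$.

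Any two PL functions are affine on a common triangulation. Lemma 1 now applies, by (1). ∎

We next let $N$ vary. A cut which fails to be even for one $N$ also fails for all larger $N$. Fix a PL function $f$, and let $t$ be regular and different from all $f(p_i)$. The weight of each component of $f^{-1}(t)$ is eventually constant in $N$, and the number of components is bounded independently of $t$. By dominated convergence, $\rho_N(f)$ converges. Since all $\rho_N$ are $2$-Lipschitz, the limit
$$\rho_\infty(f)=\lim_N\rho_N(f)$$
exists for every $f\in C(Y)$. It defines an element of $\mathrm{QL}(Y)$ of norm at most $2$.

### 4.2 Test functions

Fix $k\ge1$ and let $q_k:Y\to Y$ be the covering $q_k(x,y)=(kx,y)$. The case $k=1$ suffices for the annulus and the torus.

Put $r=4k$ and $\eta_i=2^{-i}/(8r)$, so that $\sum_i r\eta_i=1/8$. Choose PL functions $\beta_i:[0,1]\to[0,1]$ with pairwise disjoint supports and $\beta_i(y_i)=1$. For a finitely supported sequence $n=(n_i)$ of integers with $0\le n_i\le r$, define
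$$u_n=-\tfrac14+\sum_i n_i\left(\eta_i+\tfrac12\beta_i\right).$$

Let $e_i$ denote the unit sequences. For $a\ge1$ put
$$u^a=u_{r(e_1+\dots+e_{a-1})},\qquad v^a=u^a+\eta_a+\tfrac12\beta_a,\qquad \delta_a=\eta_a/3 .$$
Then $u^a+2\delta_a<v^a<u^a+1$. Define a PL function $g_a:Y\to[0,1]$ by
$$g_a(x,y)=\min\left\{1,\ \frac{x-u^a(y)}{\delta_a},\ \frac{v^a(y)-x}{\delta_a}\right\}\qquad\text{for } u^a(y)\le x\le v^a(y),$$
with $g_a=0$ outside the image of this band in $Y$.

**Lemma 5.** *$\rho_\infty(g_a\circ q_k)=1$ for every $a$.*

*Proof.* We compute $\rho_N$ for $N\ge\max(a,2)$. For $0<t<1$, the level set of $g_a\circ q_k$ at $t$ consists of the $2k$ graphs
$$x=\frac{u^a(y)+\delta_at+l}{k},\qquad x=\frac{v^a(y)-\delta_at+l}{k}\qquad(l=0,\dots,k-1).$$
The function increases across the graphs of the first family and decreases across those of the second. At height $y_i$ their abscissae are, respectively,
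$$2[i<a]+\frac{l-\frac14+\varepsilon}{k},\qquad 2[i<a]+\frac{l-\frac14+\frac12[i=a]+\varepsilon'}{k},$$
where $0<\varepsilon,\varepsilon'<\frac18$. The type of a graph is the vector of integer parts of these numbers.

For $l\ge1$, both graphs have $m_i=2[i<a]$. They are even, and their weights cancel.

For $l=0$, the first graph has $m_i=2[i<a]-1$, so it is even. The second has $m_a=0$ and all its other coordinates odd, so it is not even.

The total weight is therefore $1$ at every regular level in $(0,1)$. ∎

### 4.3 Positive functionals on the annulus

**Proposition 1.** *Every positive quasi-linear functional $\nu$ on $C(Y)$ satisfies $\sum_a\nu(g_a)\le4k\,\nu(1)$.*

*Proof.* Let $\mu$ be the topological measure of $\nu$. Consider continuous functions $u,v$ on $[0,1]$ with $u<v<u+1$. Let $B(u,v)$ be the image in $Y$ of the open band $u(y)<x<v(y)$, and let $L(v)$ be the image of the graph of $v$. Put
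$$J(u,v)=\mu(B(u,v))+\mu(L(v)).$$
Since $B(u,v)\subseteq Y\setminus L(v)$, we have
$$0\le J(u,v)\le\nu(1). \tag{2}$$
If $u<v<w<u+1$, then $B(u,w)$ is the disjoint union of $B(u,v)$, $L(v)$ and $B(v,w)$. Hence
$$J(u,w)=J(u,v)+J(v,w). \tag{3}$$

Fix $N$, and consider the words in the letters $1,\dots,N$ in which each letter occurs $r$ times. Such a word describes a path starting at $n=0$, in which the letter $i$ stands for a step from $n$ to $n+e_i$. Give this step the value $J(u_n,u_{n+e_i})$. The value of a word is the sum of the values of its steps.

Along a block of consecutive, pairwise distinct letters, the function $u_n$ increases by less than $\frac12+\frac18$, because the $\beta_i$ have disjoint supports. By (3), the steps of such a block from $n$ to $n'$ have total value $J(u_n,u_{n'})$. In particular, exchanging two adjacent distinct letters does not change the value of a word. So all our words have the same value.

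The word $(1\,2\cdots N)^r$ consists of $r$ such blocks. By (2), its value is at most $r\nu(1)$.

In the word $1^r2^r\cdots N^r$, the first occurrence of $a$ has value $J(u^a,v^a)$, and all other steps have non-negative value. Therefore
$$\sum_{a\le N}J(u^a,v^a)\le r\nu(1).$$

Finally, $0\le g_a\le1$ and $\{g_a>0\}=B(u^a,v^a)$. Theorem 1 gives
$$\nu(g_a)=\int t\,d\lambda_{g_a}\le\mu(B(u^a,v^a))\le J(u^a,v^a).$$
Since $N$ is arbitrary, the result follows. ∎

### 4.4 Spaces with an essential annulus

*Proof of Theorem 3.* Let $j$ and $\theta$ be as in Definition 1. Replacing $\theta$ by $-\theta$ if necessary, we have
$$\theta(j(x,y))=kx+w(x,y)\pmod 1$$
for some $k\ge1$ and $w\in C(Y)$. By the Tietze theorem there are $\tilde w\in C(X)$ and a continuous $s:X\to[0,1]$ with $\tilde w\circ j=w$ and $s(j(x,y))=y$. The map $\pi=(\theta-\tilde w,s):X\to Y$ satisfies $\pi\circ j=q_k$. Put
$$\sigma(f)=\rho_\infty(f\circ j),\qquad f_a=g_a\circ\pi .$$
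Then $\|\sigma\|\le2$, and $\sigma(f_a)=1$ by Lemma 5.

For positive $\nu$, apply Proposition 1 to the functional $g\mapsto\nu(g\circ\pi)$. This gives $\sum_a\nu(f_a)\le4k\,\nu(1)$. It follows that $\rho(f_a)\to0$ for every decomposable $\rho$, and so $\|\sigma-\rho\|\ge1$. ∎

### 4.5 Polyhedra without first cohomology

The next proposition is a case of the known result mentioned in the introduction. We include a proof, by the usual construction from a base point and a variation.

**Proposition 2.** *A connected polyhedron $Z$ with $H^1(Z;\mathbb Z)=0$ has the Jordan property.*

*Proof.* Let $\rho\in\mathrm{QL}(Z)$ have topological measure $\mu$. For $U$ open, let $v(U)$ be the supremum of $\sum_i|\mu(U_i)|$ over finite families of disjoint open subsets of $U$. Grouping the terms by sign shows that $v(U)\le2\|\rho\|$. The function $v$ is monotone and superadditive on disjoint open sets, and $v\ge|\mu|$. Put $M=v(Z)$. Fix a point $p$, to be a vertex of all triangulations used.

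Call $U$ *regular* if $U=\{f>t\}$ with $f$ PL and $t$ regular. Each component $c$ of $\partial U$ separates $Z$ into two connected open sets. Indeed, if $c$ did not separate, its product neighbourhood would give a map $Z\to\mathbb T$ of degree $\pm1$ on some loop. Let $D(c)$ be the side of $c$ not containing $p$. Define
$$n(U)=M[p\in U]+\sum_c\pm\,v(D(c)),$$
with the plus sign when $U$ lies on the side $D(c)$ near $c$.

We claim that $n(U)\ge v(U)$. The formula is additive over the components of $U$, so we may assume that $U$ is connected. Let $c_1,\dots,c_s$ be the components of $\partial U$, and let $A_i$ be the side of $c_i$ away from $U$. The $A_i$ are the distinct components of $Z\setminus\overline U$. If $p\in U$, then
$$n(U)=M-\sum_iv(A_i).$$
Otherwise $p\in A_1$, say, and
$$n(U)=v(Z\setminus\overline{A_1})-\sum_{i>1}v(A_i).$$
In both cases the claim follows from superadditivity.

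If $U,U'$ are regular and $\overline U\subseteq U'$, then $n(U')-n(U)$ is given by the same formula, applied to $U'\setminus\overline U$. The preceding argument shows that it is non-negative.

For $f$ PL and any $t_0\le\min f$, put
$$\nu(f)=Mt_0+\int_{t_0}^\infty n(\{f>t\})\,dt .$$
The integrand is non-increasing on regular values, and $\nu(f)$ does not depend on $t_0$. We have $\nu(f+c)=\nu(f)+Mc$ for constants $c$, and $\nu(f)\le\nu(f')$ when $f<f'$. So $\nu$ is $M$-Lipschitz.

Also $\nu(f)=Mf(p)+\int a_f$, where $a_f$ is formed with the weights $\pm v(D(c))$. By (1) and Lemma 1, $\nu$ extends to a quasi-linear functional on $C(Z)$, which is positive.

It remains to show that $\nu-\rho$ is positive. For every $f\ge0$ we have
$$\rho(f)=\int_0^\infty\mu(\{f>t\})\,dt=\int_0^\infty\mu(\{f\ge t\})\,dt .$$
Since $n\ge v\ge\mu$, this gives $\nu(f)\ge\rho(f)$ when $f$ is PL. For general $f\ge0$, choose PL functions $f_i$ with $(f-2/i)^+\le f_i\le(f-1/i)^+$. By Theorem 1(3), $\mu(\{f_i\ge t\})\to\mu(\{f>t\})$ for each $t>0$. Dominated convergence gives $\rho(f_i)\to\rho(f)$, and hence $\nu(f)\ge\rho(f)$. ∎

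### 4.6 Disjoint unions and identifications

**Lemma 6.** *If $X_1$ and $X_2$ have the Jordan property, so does their disjoint union $X$.*

*Proof.* Let $\rho\in\mathrm{QL}(X)$ and $f\in C(X)$. For large $c$, all the functions $(g\circ f)1_{X_i}$ are continuous functions of $f+c1_{X_2}$. So extension by zero defines functionals $\rho_i\in\mathrm{QL}(X_i)$, and $\rho(f)=\rho_1(f|_{X_1})+\rho_2(f|_{X_2})$. Now decompose $\rho_1$ and $\rho_2$. ∎

**Lemma 7.** *Let $q:\hat X\to X$ be a continuous surjection of compact metrizable spaces. Suppose that $V\subseteq X$ has finite preimage $\hat V$ and that $q$ is injective outside $\hat V$. If $\hat X$ has the Jordan property, so does $X$.*

*Proof.* Identify $\hat X\setminus\hat V$ with $W=X\setminus V$. Let $\rho\in\mathrm{QL}(X)$ have topological measure $\mu$. For $f\in C(\hat X)$ and open $O\subseteq\mathbb R$, put
$$\kappa_f(O)=\mu(W\cap f^{-1}O).$$
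We first show that $\kappa_f$ extends to a signed Borel measure.

Let $E=f(\hat V)$. The function $f$ induces a continuous map from $X$ to a finite graph, obtained from a large compact interval by collapsing $E$ to a point. Push $\rho$ forward to this graph and apply Theorem 2. We obtain a finite signed measure $\lambda$ on $\mathbb R\setminus E$ such that $\lambda(A)=\mu(f^{-1}A)$ for open or compact $A\subseteq\mathbb R\setminus E$.

For $e\in E$, consider bounded open intervals $I\ni e$ with $\overline I\cap E=\{e\}$. Suppose that $O\supseteq\overline I$ is open. Removing the compact set $f^{-1}(\partial I)$ from $W\cap f^{-1}O$ leaves two disjoint open sets, so
$$\kappa_f(O)=\kappa_f(I)+\lambda(\partial I)+\kappa_f(O\setminus\overline I).$$
Taking for $O$ a larger such interval, we see that $c_e=\kappa_f(I)-\lambda(I\setminus\{e\})$ does not depend on $I$. For an arbitrary open $O$, apply the identity once for each point of $O\cap E$. This gives
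$$\kappa_f(O)=\lambda(O\setminus E)+\sum_{e\in O\cap E}c_e .$$
So $\kappa_f$ extends to a signed measure, supported in $f(\hat X)$.

Since $|\kappa_f(O)|\le\|\rho\|$ for all open $O$, the total variation of $\kappa_f$ is at most $2\|\rho\|$. The measure $\kappa_{g\circ f}$ is the image of $\kappa_f$ under $g$, as the two agree on open sets. Therefore $\hat\rho(f)=\int t\,d\kappa_f$ defines an element of $\mathrm{QL}(\hat X)$.

For $U\subseteq X$ open we have $\mu(U)=\mu(U\cap W)+\sum_{x\in U\cap V}\mu(\{x\})$. Hence, for $f\in C(X)$,
$$\rho(f)=\hat\rho(f\circ q)+\sum_{x\in V}\mu(\{x\})f(x).$$
Both terms are decomposable. ∎

### 4.7 The classification

**Lemma 8.** *Let $Z$ be a finite simplicial complex in which the link of every vertex is connected, and let $\theta:Z\to\mathbb T$ be a map which is not null-homotopic. Then there is an embedded annulus in $Z$, containing no vertex, on which $\theta$ is not null-homotopic.*

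*Proof.* Let $\Gamma\subseteq Z$ be the graph obtained by joining the midpoint of each edge to the barycentres of the triangles containing that edge. The map $\theta$ has non-zero degree on some edge loop. If two consecutive edges of the loop meet at a vertex, a path in the link of that vertex gives a path in $\Gamma$ between their midpoints, inside the star of the vertex. Stars are contractible, so the loop is homotopic to a closed walk in $\Gamma$. Thus $\theta$ has non-zero degree on some simple cycle of $\Gamma$.

This cycle passes through distinct edges $d_1,\dots,d_n$ and distinct triangles $T_1,\dots,T_n$, with $d_i,d_{i+1}\subseteq T_i$ and indices taken cyclically. In $T_i$ take the convex hull of the middle thirds of $d_i$ and $d_{i+1}$. These quadrilaterals form an embedded annulus or Möbius band which avoids the vertices and whose core is homotopic to the cycle. In the second case take a collar of its boundary. This is an annulus on which $\theta$ has twice the degree. ∎

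*Proof of Theorem 4.* Clearly (1) implies (2), and (2) implies (3) by Theorem 3.

Assume (3). Form a complex $\hat X$ by replacing each non-isolated vertex of $X$ by one copy for each component of its link. The natural map $q:\hat X\to X$ is injective away from the vertices. Each component of $\hat X$ is a point or has connected vertex links.

Suppose that some component $Z$ has $H^1(Z;\mathbb Z)\ne0$. Then there is a map $\theta:\hat X\to\mathbb T$ which is not null-homotopic on $Z$. After subtracting a real-valued function, we may assume that $\theta$ vanishes at all vertices. It then descends to $X$. The annulus given by Lemma 8 embeds in $X$ and is essential there, contrary to (3).

So every component of $\hat X$ has trivial first cohomology. By Proposition 2 and Lemmas 6 and 7, $X$ has the Jordan property. ∎

*Proof of Corollary 1.* In a triangulated manifold of dimension at least two, all vertex links are connected. If $H^1(X;\mathbb Z)\ne0$, Lemma 8 provides an essential annulus. If $H^1(X;\mathbb Z)=0$, there is none. ∎

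## 5 Related work

Wheeler [12] related non-linear positive functionals to dimension, and Grubb [6] treated the signed case in dimension one. The closest earlier work concerns spaces of genus zero in the sense of Aarnes [2]. By Knudsen [8], these include the connected, locally connected compact spaces with trivial first cohomology. Butler [3] extends the decomposition theorem for such spaces to the locally compact setting and gives references for the compact case. Theorem 3 shows that the hypothesis on the genus cannot be dropped.

There is also a decomposition into *deficient* topological measures, which satisfy a weaker additivity law; see [3, 11]. By Theorem 3, its two parts cannot in general be chosen to be topological measures.

The use of finitely many marked points to define topological measures goes back to Aarnes [2] and Knudsen [8]. Positive examples on the torus were constructed by Knudsen [8], Grubb [7] and Zapolsky [13]. Defining a functional through the level components of generic functions on a surface is familiar from the work of Py [10] and Zapolsky [13], in the symplectic setting introduced by Entov and Polterovich [4]. Our additions are the parity weight, which keeps the norm bounded as the number of marked points grows, and the rearrangement in Proposition 1.

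## 6 Conclusions

Signed topological measures form a strictly larger space than the closed linear span of the positive ones. A statement about bounded quasi-linear functionals therefore cannot in general be deduced from the positive case by taking differences and norm limits. For polyhedra, this reduction is available exactly when there is no essential annulus. Theorem 3 holds for all compact Hausdorff spaces, but we do not claim its converse beyond polyhedra.
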